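\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\RPP}{\mathrm{RPP}}

\title{A telescoping proof of Kamioka's product formula for reverse plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  An elementary proof is given of Kamioka's theorem, which attaches a product formula for
  bounded reverse plane partitions of any shape to every non-vanishing solution of
  the discrete two-dimensional (2D) Toda molecule.
  The cells of the shape are deleted one at a time, and the effect of each deletion is computed by
  telescoping sums along a single diagonal.
  No determinants, tau functions or non-intersecting paths are used.
  As an example, Kamioka's common extension of the formulas of MacMahon and Gansner is recovered.
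\end{abstract}

\section{Introduction}

Identify a partition $\lambda$ with its set of cells $(i,j)$, $1 \le j \le \lambda_i$, and
write $\lambda'$ for its conjugate.
An array $\pi = (\pi_{i,j})_{(i,j) \in \lambda}$ of nonnegative integers with
$\pi_{i,j} \le \pi_{i,j+1}$ and $\pi_{i,j} \le \pi_{i+1,j}$ is called a {\em reverse plane partition}.
We denote the set of these arrays by $\RPP(\lambda)$, and the subset in which no part exceeds $n$ by $\RPP(\lambda,n)$.

Two classical sums over these sets factor completely.
For the rectangle $(c^r)$ with $r$ rows and $c$ columns, MacMahon \cite{MacMahon} found that
\begin{align} \label{eq:MacMahon}
  \sum_{\pi \in \RPP((c^r),n)} q^{|\pi|} = \prod_{i=1}^{r} \prod_{j=1}^{c} \frac{1-q^{i+j+n-1}}{1-q^{i+j-1}},
\end{align}
where $|\pi|$ is the sum of the parts.
Gansner \cite{Gansner}, refining work of Stanley \cite{Stanley}, found that
\begin{align} \label{eq:Gansner}
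  \sum_{\pi \in \RPP(\lambda)} \prod_{(i,j) \in \lambda} x_{j-i}^{\pi_{i,j}}
  = \prod_{(i,j) \in \lambda} \Biggl( 1 - \prod_{\ell=j-\lambda'_j}^{\lambda_i-i} x_{\ell} \Biggr)^{-1}.
\end{align}
The first formula allows a bound on the parts, and the second allows any shape.
After treating rectangles in \cite{Kamioka15}, Kamioka \cite[Theorem 6]{Kamioka17} obtained a formula with both features from
every non-vanishing solution of the {\em discrete two-dimensional (2D) Toda molecule} \cite{HTI}.
That proof expresses the solution by determinants, interprets their entries as sums over lattice paths,
applies the Lindstr\"om--Gessel--Viennot lemma \cite{GV,Lindstrom}, removes the frozen steps, and
carries the weights through a bijection to reverse plane partitions.
Lai \cite{Lai} reproved one of the rectangular formulas of \cite{Kamioka15} by graphical condensation.

This paper proves Kamioka's theorem in full (Theorem \ref{thm:main} in Section \ref{sec:product}) by
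summing the weights of the reverse plane partitions directly.
None of the stages just listed is needed, and no outside result is used.
One step of the Toda molecule is encoded by a single sequence $G$ (Section \ref{sec:Toda}).
The sum over a part on the diagonal through a corner then telescopes to a difference $G_u - G_w$.
Once the corner is deleted, the same sum telescopes to $1/G_w - 1/G_u$.
The theorem thereby comes down to the identity
\begin{align} \label{eq:key}
  G_u - G_w = G_w G_u \left( \frac{1}{G_w} - \frac{1}{G_u} \right)
\end{align}
(Section \ref{sec:corner}).
Section \ref{sec:example}, which is not needed for the proof, works out Kamioka's example.

The idea that deleting a corner corresponds to one Toda step is Kamioka's, who applies it to
a single lattice path \cite[Lemma 3]{Kamioka17}.
The idea of fixing all parts off one diagonal, and pairing the minima and maxima of the neighboring parts, comes from
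Pak's proof of the hook length formula \cite{Pak}; see also Hopkins \cite{Hopkins}.
Godar and Young \cite{GY} explain its relation to the commutation of the vertex operators of \cite{OR}.
In those works the parts are unbounded, the weights are monomials, and each part is reflected in its interval of allowed values.
Such a reflection does not respect general Toda weights.
The contribution here is the observation that \eqref{eq:key} can take its place.

\section{One step of the discrete 2D Toda molecule}
\label{sec:Toda}

We work over an arbitrary field.
The discrete 2D Toda molecule is the system
\begin{subequations} \label{eq:Toda}
  \begin{gather}
    \label{eq:TodaSum}
    a^{(s,t+1)}_{h} + b^{(s+1,t)}_{h} = a^{(s,t)}_{h} + b^{(s,t)}_{h+1}, \\
    \label{eq:TodaProd}
    a^{(s,t+1)}_{h} \, b^{(s+1,t)}_{h+1} = a^{(s,t)}_{h+1} \, b^{(s,t)}_{h+1}
  \end{gather}
\end{subequations}
for $(s,t) \in \mathbb{Z}^2$ and $h \ge 0$, with $b^{(s,t)}_0 = 0$.
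A solution is {\em non-vanishing} if all its values other than the $b^{(s,t)}_0$ are nonzero.
When $(s,t)$ is fixed we abbreviate
\begin{align*}
  a_h = a^{(s,t)}_h, \qquad b_h = b^{(s,t)}_h, \qquad
  \tilde{a}_h = a^{(s,t+1)}_h, \qquad \tilde{b}_h = b^{(s+1,t)}_h.
\end{align*}
The next proposition is a form of the classical Darboux transformation of a three-term recurrence,
which replaces a solution $G$ by $1/G$.

\begin{prop} \label{prop:G}
  Fix a non-vanishing solution of \eqref{eq:Toda} and a point $(s,t)$.
  There are nonzero $G_0 = 1, G_1, G_2, \dots$ such that, with $G_{-1} = 0$, the differences
  \begin{align*}
    D_h = G_h - G_{h-1} \quad (h \ge 0), \qquad
    E_h = \frac{1}{G_{h-1}} - \frac{1}{G_h} = \frac{D_h}{G_{h-1} G_h} \quad (h \ge 1)
  \end{align*}
  are nonzero and
  \begin{align} \label{eq:ratios}
    \frac{b_{h+1}}{\tilde{a}_h} = \frac{\tilde{b}_{h+1}}{a_{h+1}} = \frac{G_h}{G_{h+1}}, \qquad
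    \frac{b_{h+1}}{a_h} = \frac{D_h}{D_{h+1}}, \qquad
    \frac{\tilde{a}_h}{\tilde{b}_h} = \frac{E_h}{E_{h+1}}.
  \end{align}
  Here $h \ge 0$ in the first two formulas and $h \ge 1$ in the third.
\end{prop}

\begin{proof}
  By \eqref{eq:TodaProd} we may define $G_1, G_2, \dots$ by the first formula.
  Then $\tilde{a}_h = b_{h+1} G_{h+1}/G_h$ and $\tilde{b}_h = a_h G_{h-1}/G_h$ for all $h \ge 0$.
  Substitution turns \eqref{eq:TodaSum} into $b_{h+1} D_{h+1} = a_h D_h$.
  Since $D_0 = 1$, no $D_h$ vanishes and the second formula holds.
  Finally $\tilde{a}_h/\tilde{b}_h = D_h G_{h+1}/(D_{h+1} G_{h-1}) = E_h/E_{h+1}$ for $h \ge 1$.
\end{proof}

Dividing the second formula by the first and multiplying over $0 \le h < n$ gives
\begin{align} \label{eq:factor}
  \prod_{h=0}^{n-1} \frac{\tilde{a}_h}{a_h} = \frac{G_n}{D_n}.
\end{align}

\section{Deleting a corner}
\label{sec:corner}

Fix integers $r,c,n \ge 0$ and a non-vanishing solution of \eqref{eq:Toda}.
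For a partition $\lambda \subseteq (c^r)$ put
\begin{align} \label{eq:alpha}
  \alpha^{\lambda}_{i+k,\lambda_i+k} = a^{(r-i,c-\lambda_i)}_{n-k-1}, \qquad
  \alpha^{\lambda}_{\lambda'_j+k,j+k-1} = b^{(r-\lambda'_j,c-j)}_{n-k}
\end{align}
for $1 \le i \le r$, $1 \le j \le c$ and all integers $k < n$.
The weight of $\pi \in \RPP(\lambda,n)$ is
\begin{align} \label{eq:weight}
  v^{\lambda}(\pi) = \prod_{(i,j) \in \lambda} v^{\lambda}_{i,j}, \qquad
  v^{\lambda}_{i,j} = \prod_{\ell=1}^{\pi_{i,j}} \frac{\alpha^{\lambda}_{i+\ell-1,j+\ell-2}}{\alpha^{\lambda}_{i+\ell-1,j+\ell-1}},
\end{align}
and we set $Z(\lambda) = \sum_{\pi \in \RPP(\lambda,n)} v^{\lambda}(\pi)$.
When $\lambda$ has exactly $r$ rows and $c$ columns, $v^{\lambda}(\pi)$ is the weight $v(\lambda,n;a,b;\pi)$ of \cite{Kamioka17}.
We allow empty rows and columns so that $r$ and $c$ stay fixed while cells are deleted.

Call $\{(i,j) : j-i = d\}$ the {\em diagonal} $d$, and regard the cell $(i,j)$ as the unit square with southeast vertex $(i,j)$.
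The points $(i,\lambda_i)$ and $(\lambda'_j,j-1)$ are the initial points of the unit segments of the border of $\lambda$,
traversed from $(r,0)$ to $(0,c)$.
So exactly one of them lies on each of the diagonals $-r,\dots,c-1$.
The vertices of every cell of $\lambda$ lie weakly northwest of this border.
Hence each $\alpha^{\lambda}$ in \eqref{eq:weight} is defined exactly once by \eqref{eq:alpha}, and is nonzero.

\begin{lem} \label{lem:corner}
  Let the partition $\mu$ be obtained from $\lambda \subseteq (c^r)$ by deleting a corner cell $(I,J)$, and
  let $(s,t) = (r-I,c-J)$.
  Then
  \begin{align} \label{eq:corner}
    Z(\lambda) = Z(\mu) \prod_{h=0}^{n-1} \frac{a^{(s,t+1)}_h}{a^{(s,t)}_h}.
  \end{align}
\end{lem}

\begin{proof}
  Let $d = J-I$ and $M = \min(I,J)-1$.
  Fix a filling $\sigma$ of the cells off the diagonal $d$ which occurs in some element of $\RPP(\mu,n)$.
  Every element of $\RPP(\lambda,n)$ also extends such a $\sigma$, as one sees by deleting its corner.
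  It therefore suffices to prove \eqref{eq:corner} for the sums $Z_{\sigma}(\lambda)$ and $Z_{\sigma}(\mu)$ over
  the extensions of $\sigma$.

  \smallskip\noindent{\em The extensions.}
  Put $\pi_{i,0} = \pi_{0,j} = 0$.
  Record the parts on the diagonals $d$, $d-1$ and $d+1$ by
  \begin{gather*}
    \xi_m = n+m-\pi_{I-m,J-m}, \\
    \eta_m = n+m-\pi_{I-m,J-m-1}, \qquad
    \zeta_m = n+m-\pi_{I-m-1,J-m}
  \end{gather*}
  for $0 \le m \le M$.
  The nonnegative integers $u_m = \min(\eta_m,\zeta_m)$ and $w_m = \max(\eta_m,\zeta_m)$ are fixed by $\sigma$, and
  $w_M = n+M$ because $I-M-1 = 0$ or $J-M-1 = 0$.
  The cell of $\xi_m$ has $\eta_m$ to its left and $\zeta_m$ above it.
  For $m \ge 1$ it also has $\eta_{m-1}$ below it and $\zeta_{m-1}$ to its right.
  So the extensions of $\sigma$ to $\lambda$ are given by independent choices of
  \begin{align} \label{eq:ranges}
    0 \le \xi_0 \le u_0, \qquad w_{m-1} < \xi_m \le u_m \quad (1 \le m \le M).
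  \end{align}
  The extensions to $\mu$ are given by the same choices with $\xi_0$ left out.
  All the intervals are nonempty, by the choice of $\sigma$.

  \smallskip\noindent{\em The weights.}
  The shapes $\lambda$ and $\mu$ differ only in the lengths of row $I$ and column $J$.
  So $\alpha^{\lambda}$ and $\alpha^{\mu}$ differ only on the diagonals $d-1$ and $d$.
  There \eqref{eq:alpha} reads, with $h = n-k-1$,
  \begin{align*}
    \alpha^{\lambda}_{I+k,J+k-1} &= b_{h+1}, & \alpha^{\lambda}_{I+k,J+k} &= a_h, \\
    \alpha^{\mu}_{I+k,J+k-1} &= \tilde{a}_h, & \alpha^{\mu}_{I+k,J+k} &= \tilde{b}_h,
  \end{align*}
  the last for $h \ge 1$ and the others for $h \ge 0$.
  Inserting these in \eqref{eq:weight} and using \eqref{eq:ratios}, we find on the diagonal $d$ that
  \begin{align*}
    v^{\lambda}_{I-m,J-m} &= \prod_{h=\xi_m}^{n+m-1} \frac{b_{h+1}}{a_h} = \frac{D_{\xi_m}}{D_{n+m}}, \\
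    v^{\mu}_{I-m,J-m} &= \prod_{h=\xi_m}^{n+m-1} \frac{\tilde{a}_h}{\tilde{b}_h} = \frac{E_{\xi_m}}{E_{n+m}} \qquad (m \ge 1).
  \end{align*}
  On the diagonal $d-1$ only the denominators in \eqref{eq:weight} change, and on the diagonal $d+1$ only the numerators:
  \begin{align*}
    \frac{v^{\mu}_{I-m,J-m-1}}{v^{\lambda}_{I-m,J-m-1}}
    &= \prod_{h=\eta_m}^{n+m-1} \frac{b_{h+1}}{\tilde{a}_h} = \frac{G_{\eta_m}}{G_{n+m}}, \\
    \frac{v^{\mu}_{I-m-1,J-m}}{v^{\lambda}_{I-m-1,J-m}}
    &= \prod_{h=\zeta_m}^{n+m-1} \frac{\tilde{b}_{h+1}}{a_{h+1}} = \frac{G_{\zeta_m}}{G_{n+m}}.
  \end{align*}
  (In row or column $0$ these products are empty.)
  All other cells keep their weights.
  Let $C$ be the product of the $v^{\lambda}_{i,j}$ over the cells off the diagonal $d$; it depends only on $\sigma$.
  As $G_{\eta_m} G_{\zeta_m} = G_{u_m} G_{w_m}$, we have
  \begin{align*}
    Z_{\sigma}(\lambda) &= C \prod_{m=0}^{M} \sum_{\xi_m} \frac{D_{\xi_m}}{D_{n+m}}, \\
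    Z_{\sigma}(\mu) &= C \prod_{m=0}^{M} \frac{G_{u_m}}{G_{n+m}} \frac{G_{w_m}}{G_{n+m}}
    \cdot \prod_{m=1}^{M} \sum_{\xi_m} \frac{E_{\xi_m}}{E_{n+m}},
  \end{align*}
  where each $\xi_m$ runs over its interval \eqref{eq:ranges}.

  \smallskip\noindent{\em The sums.}
  Every sum here telescopes.
  For $m = 0$,
  \begin{align} \label{eq:sum0}
    \sum_{\xi_0} \frac{D_{\xi_0}}{D_n} = \frac{G_n}{D_n} \cdot \frac{G_{u_0}}{G_n}.
  \end{align}
  For $1 \le m \le M$, applying \eqref{eq:key} to the numerator and to the denominator gives
  \begin{align} \label{eq:summ}
    \sum_{\xi_m} \frac{D_{\xi_m}}{D_{n+m}}
    = \frac{G_{u_m} - G_{w_{m-1}}}{G_{n+m} - G_{n+m-1}}
    = \frac{G_{w_{m-1}}}{G_{n+m-1}} \frac{G_{u_m}}{G_{n+m}} \sum_{\xi_m} \frac{E_{\xi_m}}{E_{n+m}}.
  \end{align}
  Multiply \eqref{eq:sum0} and all the identities \eqref{eq:summ}.
  The right-hand side consists of $G_n/D_n$ and every factor of $Z_{\sigma}(\mu)/C$ except $G_{w_M}/G_{n+M}$, which is $1$.
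  Thus $Z_{\sigma}(\lambda) = (G_n/D_n) \, Z_{\sigma}(\mu)$, and \eqref{eq:factor} completes the proof.
\end{proof}

\section{The product formula for reverse plane partitions}
\label{sec:product}

We now arrive at the main theorem.
Theorem 6 of \cite{Kamioka17} is the case in which $\lambda$ has exactly $r$ rows and $c$ columns.

\begin{thm}[Kamioka] \label{thm:main}
  For every non-vanishing solution of the discrete 2D Toda molecule \eqref{eq:Toda},
  every partition $\lambda \subseteq (c^r)$ and every $n \ge 0$,
  \begin{align} \label{eq:main}
    \sum_{\pi \in \RPP(\lambda,n)} v^{\lambda}(\pi)
    = \prod_{i=1}^{r} \prod_{k=1}^{n} \frac{a^{(r-i,c)}_{k-1}}{a^{(r-i,c-\lambda_i)}_{k-1}}.
  \end{align}
\end{thm}

\begin{proof}
  Delete corners until the shape is empty.
  Since $Z(\emptyset) = 1$, Lemma \ref{lem:corner} gives
  \begin{align} \label{eq:cellwise}
    Z(\lambda) = \prod_{(i,j) \in \lambda} \prod_{h=0}^{n-1} \frac{a^{(r-i,c-j+1)}_h}{a^{(r-i,c-j)}_h},
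  \end{align}
  and the product over $1 \le j \le \lambda_i$ telescopes.
\end{proof}

\section{An example}
\label{sec:example}

We close with the example of \cite[Section 5]{Kamioka17}, written in different parameters.
Let $U_i$ and $V_j$, for $i,j \in \mathbb{Z}$, be independent indeterminates, and put
\begin{align} \label{eq:solution}
  a^{(r-i,c-j)}_h = \frac{U_i - V_{j-h}}{U_{i-h}}, \qquad
  b^{(r-i,c-j)}_h = \frac{V_j - V_{j-h}}{U_{i-h+1}}.
\end{align}
This is a non-vanishing solution.
Indeed, at $(s,t) = (r-i,c-j)$ both sides of \eqref{eq:TodaSum} and both sides of \eqref{eq:TodaProd} equal, respectively,
\begin{align*}
  \frac{U_i + V_j - V_{j-h} - V_{j-h-1}}{U_{i-h}} \qquad \text{and} \qquad
  \frac{(U_i - V_{j-h-1})(V_j - V_{j-h-1})}{U_{i-h} U_{i-h-1}}.
\end{align*}
It leads to the following formula, which is \cite[Theorem 7]{Kamioka17}.

\begin{thm}[Kamioka] \label{thm:example}
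  Let $\lambda$ have $r$ rows and $c$ columns, and let $n \ge 0$.
  Put $\lambda'_j = r$ for $j \le 0$, and $X_{j,d} = \prod_{\ell=j-\lambda'_j}^{d} x_{\ell}$.
  Then
  \begin{align} \label{eq:example}
    \sum_{\pi \in \RPP(\lambda,n)} \prod_{(i,j) \in \lambda} \prod_{k=1}^{\pi_{i,j}}
    x_{j-i} \frac{1 - X_{j+k-n-1,\,j-i-1}}{1 - X_{j+k-n,\,j-i}}
    = \prod_{(i,j) \in \lambda} \frac{1 - X_{j-n,\,\lambda_i-i}}{1 - X_{j,\,\lambda_i-i}}.
  \end{align}
\end{thm}

\begin{proof}
  The numbers $\lambda_i-i$ for $1 \le i \le r$ and $j-1-\lambda'_j$ for $j \le c$ list each integer below $c$ once.
  We may thus rename these indeterminates as $U_i = W_{\lambda_i-i}$ and $V_j = W_{j-1-\lambda'_j}$, and
  take the ratios $W_{\ell-1}/W_{\ell}$ as the independent variables $x_{\ell}$.
  Then $X_{j,d} = V_j/W_d$ for each $X_{j,d}$ in \eqref{eq:example}.
  Both cases of \eqref{eq:alpha} become
  \begin{align*}
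    \alpha^{\lambda}_{i,j} = \frac{W_{j-i} - V_{j+1-n}}{U_{i+1-n}},
  \end{align*}
  so the summand in \eqref{eq:example} is $v^{\lambda}(\pi)$.
  The factor of the cell $(i,j)$ in \eqref{eq:cellwise} is
  \begin{align*}
    \prod_{h=0}^{n-1} \frac{U_i - V_{j-h-1}}{U_i - V_{j-h}} = \frac{U_i - V_{j-n}}{U_i - V_j},
  \end{align*}
  which is its factor on the right of \eqref{eq:example}.
\end{proof}

As $n \to \infty$, the degrees of the monomials $X$ whose first index contains $-n$ grow without bound, for each fixed $\pi$.
So \eqref{eq:example} tends to Gansner's formula \eqref{eq:Gansner} as a formal power series.
If instead $\lambda = (c^r)$ and every $x_{\ell}$ equals $q$, then $X_{j,d} = q^{d-j+r+1}$ and the summand is $q^{|\pi|}$.
Replacing $(i,j)$ by $(r+1-i,c+1-j)$ in the product gives MacMahon's formula \eqref{eq:MacMahon}.

\end{document}
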